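\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title[A Bonnet--Myers argument for Levi-flats in $\C\PP^2$]
{A Bonnet--Myers argument for Levi-flat real hypersurfaces in the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\Ric{\mathrm{Ric}}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}

\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\begin{abstract}
Adachi and Brinkschulte proved that the totally real Ricci curvature of a $\mathcal{C}^2$-smooth closed Levi-flat real hypersurface in $\C\PP^2$ must be at most $-4$ somewhere.
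We give a short and elementary proof, which also lowers the bound to $-22$.
We rescale the metric of a single leaf by the holonomy of the Levi foliation, find that its curvature becomes positive, and apply the second variation formula to one geodesic.
\end{abstract}

\maketitle

\section{Introduction}

The question whether $\C\PP^n$ $(n \geq 2)$ contains a closed Levi-flat real hypersurface grew out of the work of Camacho, Lins Neto and Sad \cite{CLS} and of Cerveau \cite{C} on minimal sets of holomorphic foliations.
For $n \geq 3$ the answer is negative, by theorems of Lins Neto \cite{L} for real analytic hypersurfaces and of Siu \cite{Si} for smooth ones.
For $n=2$ it is, to our knowledge, still unknown; see the survey \cite{Sh}.

One can nevertheless constrain the curvature of such a hypersurface $M$.
Give $\C\PP^2$ the Fubini--Study metric of holomorphic sectional curvature $4$, write $J$ for the complex structure and $\nu$ for the unit normal of $M$, and put $\xi = -J\nu$.
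Bejancu and Deshmukh \cite{BD} showed that the \emph{totally real Ricci curvature} $\Ric^M(\xi,\xi)$ takes a negative value, and Adachi and Brinkschulte sharpened this as follows.

\begin{Theorem*}[\cite{AB}]
No oriented $\mathcal{C}^2$-smooth closed Levi-flat real hypersurface $M \subset \C\PP^2$ satisfies $\Ric^M(\xi,\xi) > -4$ at all of its points.
\end{Theorem*}

Their proof, the only one we know of, counts the $L^2$ holomorphic $2$-forms on a domain bounded by $M$ in two ways.
An integral formula of Griffiths and an a priori estimate give finitely many independent forms, while the theorems of Takeuchi and Ohsawa--Sibony and the $L^2$ theory of $\ol\pa$ give infinitely many.
The purpose of this note is to replace all of this by a classical argument about geodesics on a surface.
It yields a stronger statement.

\begin{MainTheorem}
Let $M \subset \C\PP^2$ be an oriented $\mathcal{C}^2$-smooth closed Levi-flat real hypersurface. Then every leaf $L$ of its Levi foliation satisfies
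\[
\inf_L \Ric^M(\xi,\xi) \leq -22.
\]
In particular, $\Ric^M(\xi,\xi) \leq -22 < -4$ at some point of $M$.
\end{MainTheorem}

\medskip

Here is the idea.
On the universal cover of a leaf, let $e^u$ be the infinitesimal distance to the neighboring leaves.
Then $\Ric^M(\xi,\xi) = 2 - |du|^2$, and the metric $e^{2u}g$ has Gaussian curvature $6e^{-2u}$ (Proposition \ref{local}).
If $\sup |du|^2 < 24$, the Bonnet--Myers argument for this metric forces the cover to be compact (Proposition \ref{myers}), and the Gauss--Bonnet formula rules that out.

Both ingredients have precedents.
The relation between $\Ric^M(\xi,\xi)$ and the holonomy is \cite[Proposition 3.1]{AB}.
The curvature computation is the adjunction formula along the leaves, for which see Deroin \cite{Der} and \cite[\S3 and Appendix A]{AB}.
We derive both from scratch in a few lines.
Taking the second variation of a length weighted by a positive Jacobi field is a device from the theory of stable minimal surfaces, due to Schoen and Yau \cite{SY} and Fischer-Colbrie \cite{FC}; see also Shen and Ye \cite{ShY}.
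Our contribution is to apply it to the Levi foliation.

\medskip

The note is arranged in four further sections.
We fix notation in \S\ref{sect:prelim} and carry out the local computation in \S\ref{sect:adjunction}.
The estimate on surfaces is proved in \S\ref{sect:myers}, and \S\ref{sect:proof} combines the two.

\section{Preliminaries on the Levi foliation}
\label{sect:prelim}

This section recalls the standard facts that we need.
Throughout, $M$ is as in the Main Theorem, and closed means compact without boundary.

\subsection{The Fubini--Study metric}
In affine coordinates $(z,w)$, the hermitian matrix of the Fubini--Study metric $g$ is the complex Hessian of $\log Q$, where
\[
Q = 1 + |z|^2 + |w|^2,
\]
and its determinant is $Q^{-3}$.
Orthonormal vectors $X, Y$ span a plane of sectional curvature $1 + 3g(JX,Y)^2$, and a compact holomorphic curve of degree $d$ has area $\pi d$.
We identify real tangent vectors with their components in $\C^2$, so that $J$ is multiplication by $i$.
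Since $g$ is K\"ahler, a holomorphic section $W$ of $T\C\PP^2$ along a complex curve satisfies
\begin{equation}
\label{holomorphic}
\nabla_{JX} W = J\nabla_X W
\end{equation}
for $X$ tangent to the curve, where $\nabla$ is the Levi-Civita connection.

\subsection{Leaves and their parametrization}
\label{subsect:leaves}
Levi-flatness means that the $\mathcal{C}^1$ plane field $\sigma_T = TM \cap JTM$ is integrable.
By Frobenius' theorem it is tangent to a $\mathcal{C}^1$ foliation, whose leaves are complex curves.
Like the leaves of any foliation of a compact manifold, they are complete for the induced metric, which we also call $g$.

Near a point of $M$, choose a $\mathcal{C}^1$ first integral $t$ of the foliation with $dt(\xi) > 0$, and affine coordinates with $dz \neq 0$ on $\sigma_T$.
Then $(z,t)$ is a $\mathcal{C}^1$ chart of $M$, whose inverse has the form
\[
\varphi(z,t) = (z, w(z,t))
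\]
with $w$ of class $\mathcal{C}^1$ and holomorphic in $z$.
The derivative $w_t$ has no zeros because $\varphi$ is an immersion, and it is holomorphic in $z$ by Cauchy's formula.

\subsection{The form $\theta$}
Let $AX = -\nabla_X \nu$ be the shape operator of $M$.
We define a continuous leafwise $1$-form by
\[
\theta(X) = g(AJX, \xi), \qquad X \in \sigma_T.
\]
If $e \in \sigma_T$ is a unit vector, Gauss' equation reads
\[
\Ric^M(\xi,\xi) = \sum_{X \in \{e, Je\}} \bigl( 1 + g(AX,X)\,g(A\xi,\xi) - g(AX,\xi)^2 \bigr).
\]
(When $M$ is only $\mathcal{C}^2$, this is what the left side means; it is a continuous function.)
The leaves are complex curves, hence minimal, so $g(Ae,e) + g(AJe,Je) = 0$.
Thus
\begin{equation}
\label{ricci}
\Ric^M(\xi,\xi) = 2 - |\theta|^2.
\end{equation}

\section{An adjunction-type formula on the leaves}
\label{sect:adjunction}

We now show that $\theta$ is closed along the leaves, and that its primitive turns $g$ into a metric of positive curvature.

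\begin{Proposition}
\label{local}
On the universal cover $S$ of any leaf there is a smooth function $u$ such that $du = \theta$ and the metric $e^{2u}g$ has Gaussian curvature $6e^{-2u}$.
\end{Proposition}

\begin{proof}
Take $\varphi$ as in \S\ref{subsect:leaves} and fix a plaque $P = \{t = \text{const}\}$.
Along $P$ we have the holomorphic vector fields
\[
T = \varphi_z = (1, w_z), \qquad V = \varphi_t = (0, w_t).
\]
Put $h = g(V,\xi) > 0$.
Since $T$ spans $\sigma_T$ over $\C$ and $V$ is tangent to $M$, the component of $V$ orthogonal to $\C T$ is $h\xi$.
Computing the hermitian Gram determinant of $T, V$ in two ways, we get
\[
h^2 |T|^2 = |w_t|^2 Q^{-3}.
\]
So $h$ is smooth on $P$, and $h^2 g|_P = \lambda |dz|^2$ with $\lambda = |w_t|^2 Q^{-3}$.
On $P$ the function $\log |w_t|^2$ is harmonic and $\pa_z \pa_{\ol z} \log Q = |T|^2$.
The Gaussian curvature of $h^2 g|_P$ is therefore
\begin{equation}
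\label{curvature}
-\frac{2}{\lambda}\, \pa_z \pa_{\ol z} \log \lambda = \frac{6|T|^2}{h^2|T|^2} = \frac{6}{h^2}.
\end{equation}

Next we differentiate $h$ at a point $q \in P$.
Choose $c \in \C$ so that the holomorphic field $W = V - cT$ equals $h\xi$ at $q$.
We have $g(W,\xi) = h$ and $g(W,\nu) = 0$ on all of $P$, and $g(W, \nabla_X \xi) = 0$ at $q$ because $|\xi| = 1$.
For $X \in T_qP$, it follows from \eqref{holomorphic} and $J\xi = \nu$ that
\[
dh(X) = g(\nabla_X W, \xi) = g(\nabla_{JX} W, \nu) = -g(W, \nabla_{JX}\nu) = h\,\theta(X).
\]

Hence $\theta = d\log h$ on $P$.
So $\theta$ is smooth and closed on the leaf, and has a primitive $u$ on $S$.
Locally $e^u$ is a positive constant multiple of $h$, and such a factor does not affect the conclusion of \eqref{curvature}.
\end{proof}

\begin{Remark}
In the notation of \cite{AB}, $\theta = \alpha + \ol\alpha$.
\end{Remark}

\section{A Bonnet--Myers-type estimate}
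\label{sect:myers}

This section concerns an abstract Riemannian surface.
We use only the Hopf--Rinow theorem and the second variation formula \cite[Chapters 7 and 9]{dC}.
The latter says that along a minimizing geodesic with arc length $\tau$, on a surface of Gaussian curvature $K$,
\begin{equation}
\label{second}
\int \Bigl( \Bigl(\frac{df}{d\tau}\Bigr)^2 - K f^2 \Bigr)\, d\tau \geq 0
\end{equation}
for every smooth function $f$ vanishing at both ends.

\begin{Proposition}
\label{myers}
Let $(S,g)$ be a connected, complete, non-compact Riemannian surface and let $\kappa > 0$.
If $u$ is a smooth function such that $e^{2u}g$ has Gaussian curvature $\kappa e^{-2u}$, then $\sup_S |du|_g^2 \geq 4\kappa$.
\end{Proposition}

\begin{proof}
We may assume that $a = \sup_S |du|_g$ is finite.
Fix $p \in S$ and $\ell > 0$.
The closed $g$-ball $B$ of radius $\ell$ about $p$ is compact, so $B \neq S$.
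Take a smooth compactly supported function $v$ equal to $u$ near $B$.
The metric $e^{2v}g$ is complete, so it has a minimizing geodesic from $p$ to a point outside $B$.
Let $\gamma$ be its initial arc of $g$-length $\ell$, parametrized by $g$-arc length $s \in [0,\ell]$.

The arc $\gamma$ stays in $B$, so along it $d\tau = e^u ds$ and $K = \kappa e^{-2u}$.
Writing $'$ for $d/ds$, we see that \eqref{second} becomes
\[
\int_0^\ell e^{-u} \bigl( (f')^2 - \kappa f^2 \bigr)\, ds \geq 0.
\]
Take $f = e^{u/2}\psi$ with $\psi = \sin(\pi s/\ell)$.
Since $|u'| \leq a$, we obtain, in the norm of $L^2(0,\ell)$,
\[
\sqrt{\kappa}\, \|\psi\| \leq \Bigl\| \psi' + \frac{u'}{2}\psi \Bigr\| \leq \Bigl( \frac{\pi}{\ell} + \frac{a}{2} \Bigr) \|\psi\|.
\]
Letting $\ell \to \infty$ gives $a \geq 2\sqrt{\kappa}$.
\end{proof}

\begin{Remark}
The constant $4\kappa$ is optimal: equality holds on the upper half-plane with $g = (dx^2 + dy^2)/(\kappa y^2)$ and $u = 2\log y$.
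\end{Remark}

\section{Proof of the main theorem}
\label{sect:proof}

Let $L$ be a leaf, $S$ its universal cover with the complete metric $g$, and $u$ the function given by Proposition \ref{local}.

Suppose that $S$ is compact.
Then it is a sphere, mapped holomorphically into $\C\PP^2$ with some degree $d \geq 1$.
The Gauss--Bonnet formula for $e^{2u}g$ gives
\[
4\pi = \int_S 6e^{-2u} \cdot e^{2u}\, dA_g = 6\pi d,
\]
which is impossible.

So $S$ is non-compact, and Proposition \ref{myers} with $\kappa = 6$ gives $\sup_L |\theta|^2 \geq 24$.
By \eqref{ricci},
\[
\inf_L \Ric^M(\xi,\xi) \leq 2 - 24 = -22.
\]
Finally, the continuous function $\Ric^M(\xi,\xi)$ attains its minimum on the compact set $M$, and this minimum is at most $-22$. \hfill$\square$

\end{document}
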